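\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\OP}{O_{\mathbb P}}

\title[Extreme conditional quantiles of elliptical vectors]{A short proof of the limit theorems for extreme conditional quantiles of heavy-tailed elliptical vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usseglio-Carleve (2018) introduced estimators of intermediate and high conditional quantiles for heavy-tailed elliptical vectors, and established their consistency and asymptotic normality. We give one elementary proof of both theorems, under the original hypotheses. The conditional tail is obtained from the marginal tail by differentiating and integrating the density generator. The two estimators are then treated by a single expansion, for which the only limit law needed is that of a sum of exponential variables. As a by-product, the additional assumption used to center the estimators at the true quantile can be removed, with an arbitrarily small loss in one exponent.
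\end{abstract}

\maketitle

\noindent{\small Keywords: \textit{Density generator; Elliptical distribution; Extreme quantiles; Hill estimator; Regular variation.}}

\section{Introduction}

Risk measurement often calls for a quantile of a loss $Y$, at a level close to $1$, given the value $x$ of a covariate $X\in\mathbb R^N$. When $(X,Y)$ is a consistent elliptical vector in the sense of \cite{kano}, \cite{mru} approximate this quantile by a power of an unconditional one, through two extremal parameters $\eta$ and $\ell$. For heavy tails, \cite{uc} computes these parameters and builds two quantile estimators. The main results of that paper, Theorems 4.1 and 4.3, give their limit laws and their consistency. Its results on other risk measures are deduced from these two theorems.

The original proof is the only one we know. Its analytic part goes from the margin to the mixing variable by a converse of Breiman's lemma, and back to the radii by the direct lemma (see \cite{jm}). It then passes to the densities of the radii and applies Theorem 7 of \cite{mru}. Its statistical part uses the asymptotic normality of four statistics: the estimators of \cite{hill} and \cite{weissman}, the estimator of $\ell$, and an intermediate order statistic. Each theorem has its own decomposition, and the second requires a bivariate Gaussian limit.

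Our aim is to prove both theorems without any of these results. Three observations make this possible.
\begin{itemize}
\item Differentiating the generator raises the dimension by two, and integrating out a coordinate lowers it by one. Both operations preserve power-law equivalents. The tails of the mixing variable and of the radii are therefore not needed.
\item The two estimators are the same extrapolation formula, started from two different order statistics.
\item On the logarithmic scale, the error of the Hill estimator is multiplied by a diverging factor. For the threshold and for the kernel estimator, Chebyshev's inequality is thus enough.
\end{itemize}
Besides calculus and basic facts on uniform order statistics, the proof uses the classical central limit theorem and the uniform convergence theorem for regularly varying functions.

The individual tools are not new. The recursions between generators are classical (see \cite{fang}). \cite{joeli} use them to carry regular variation from the generator down to the margins, whereas we go in the opposite direction. Conditional tails under a regularly varying generator are also studied in \cite{koike}. Our treatment of the Hill estimator is the usual one, based on \cite{renyi}. The comparison with an exact Pareto sample on the logarithmic scale, including a bound like that of Lemma~\ref{power}, may be found in \cite{dhf} and \cite{bobbia}. Controlling intermediate order statistics through a von Mises condition is also standard (see \cite{falk}).

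Section~\ref{prelim} describes the model and derives the conditional tail. Section~\ref{coeff} deals with the estimators of $\eta$ and $\ell$. Section~\ref{quant} contains the main theorem, followed by a complement on centering at the true quantile. All proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

A consistent elliptical vector is a Gaussian scale mixture $(X,Y)=\mu+\xi\Lambda G$, where $G$ is standard Gaussian in $\mathbb R^{N+1}$ and the scalar $\xi$ is independent of $G$. As in \cite{uc}, the vector has a density, so that $\xi>0$ and $\Sigma=\Lambda\Lambda^T$ is invertible, and the parameters $\mu,\Sigma$ are known. We put
\begin{gather*}
M(x)=(x-\mu_X)^T\Sigma_X^{-1}(x-\mu_X),\\
\mu_{Y|X}=\mu_Y+\Sigma_{XY}^T\Sigma_X^{-1}(x-\mu_X),\qquad
\sigma_{Y|X}^2=\Sigma_Y-\Sigma_{XY}^T\Sigma_X^{-1}\Sigma_{XY}.
\end{gather*}
We fix $x$ with $m=M(x)>0$. This is implicit in \cite{uc}, since the kernel estimator \eqref{hillkernel} below requires it.

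Let $\tau=1/(2\xi^2)$. In dimension $d$, the standardized mixture has density $f_d(|z|^2)$, where
\begin{equation}\label{gen}
f_d(s)=\mathbb E\left[(\tau/\pi)^{d/2}e^{-s\tau}\right],\qquad s>0.
\end{equation}
This generator, written $c_dg_d$ in \cite{uc}, is positive, smooth and decreasing. Integration under the expectation gives
\begin{equation}\label{walk}
f_d(s)=\pi\int_s^\infty f_{d+2}(y)\,dy,\qquad f_d(s)=\int_{\mathbb R}f_{d+1}(s+y^2)\,dy.
\end{equation}

Let $\Phi_R$ be the c.d.f.\ of a standardized margin, and $\Phi_{R^*}$ that of $(Y-\mu_{Y|X})/\sigma_{Y|X}$ given $X=x$. The quadratic form in the joint density at $(x,y)$ equals $m+(y-\mu_{Y|X})^2/\sigma_{Y|X}^2$. Hence the two survival functions are
\begin{equation}\label{tails}
\bar\Phi_R(t)=\int_t^\infty f_1(y^2)\,dy,\qquad
\bar\Phi_{R^*}(t)=\frac1{f_N(m)}\int_t^\infty f_{N+1}(m+y^2)\,dy.
\end{equation}
We write $Q(u)=\Phi_R^{-1}(1-u)$ and $Q^*(u)=\Phi_{R^*}^{-1}(1-u)$.

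\begin{assumption}[Second order condition]\label{hyp}
For some $\gamma>0$, $\rho<0$ and some function $A$ tending to $0$ at infinity,
\[
\lim_{t\to\infty}\frac1{A(t)}\left(\frac{Q(1/(\omega t))}{Q(1/t)}-\omega^\gamma\right)=\omega^\gamma\,\frac{\omega^\rho-1}{\rho}\qquad\text{for all }\omega>0.
\]
\end{assumption}

This assumption holds throughout, and we set $\nu=1/\gamma$. For the main theorem, we only need the following consequence.

\begin{lemma}[Marginal tail]\label{power}
There is $c>0$ such that, for $0<u<1/2$,
\begin{equation}\label{logQ}
\ln Q(u)=\gamma\ln(c/u)+\varepsilon(u),\qquad\text{where}\quad\sup_{0<u\le 2/t}|\varepsilon(u)|=O(|A(t)|)\quad\text{as }t\to\infty.
\end{equation}
In particular, $\bar\Phi_R(t)\sim ct^{-\nu}$.
\end{lemma}

The recursions \eqref{walk} carry this power law to every dimension.

\begin{lemma}[Tail of the generators]\label{gens}
For every $d\ge1$, as $s\to\infty$,
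\[
f_d(s)\sim\varphi_d(s):=\kappa\,\pi^{-d/2}\,\Gamma\left(\tfrac{d+\nu}2\right)s^{-(d+\nu)/2},
\]
where the constant $\kappa$ is fixed by $\varphi_1(1)=c\nu$.
\end{lemma}

The extremal parameters are
\begin{equation}\label{etal}
\eta=1+N\gamma,\qquad \ell=\frac{\psi(\gamma)}{f_N(m)},\qquad\text{with}\quad
\psi(\gamma)=\frac{\pi^{-N/2}}{1+N\gamma}\,
\frac{\Gamma\left(\frac{N+1+1/\gamma}2\right)}{\Gamma\left(\frac{1+1/\gamma}2\right)}.
\end{equation}
Given levels $\alpha_n\to1$, let $p_n=1-\alpha_n$ and $v_n=\left(2+\ell(p_n^{-1}-2)\right)^{-1}$, so that $v_n\sim p_n/\ell$. The $\alpha_n$-quantile of $Y$ given $X=x$ and its approximation are respectively
\[
q_{\alpha_n}=\mu_{Y|X}+\sigma_{Y|X}\,Q^*(p_n),\qquad
q_{\alpha_n\uparrow}=\mu_{Y|X}+\sigma_{Y|X}\,Q(v_n)^{1/\eta}.
\]

\begin{prop}[Conditional tail]\label{cond}
We have $\bar\Phi_{R^*}(t)\sim c\ell\,t^{-\nu\eta}$ as $t\to\infty$, and $q_{\alpha_n\uparrow}\sim q_{\alpha_n}$ as $n\to\infty$.
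\end{prop}

It is therefore enough to estimate $q_{\alpha_n\uparrow}$. We begin with its two parameters.

\section{Estimation of the extremal parameters}\label{coeff}

Let $X_1,\dots,X_n$ be independent copies of $X$. Let $W_i$ be a fixed coordinate of $\Lambda_X^{-1}(X_i-\mu_X)$, where $\Lambda_X\Lambda_X^T=\Sigma_X$. The $W_i$ have c.d.f.\ $\Phi_R$, and we order them as $W_{[1]}\ge\dots\ge W_{[n]}$.

\begin{definition}[Estimators of $\eta$ and $\ell$]
For integers $k_n$, bandwidths $h_n$ and a kernel $K$, let
\begin{equation}\label{hillkernel}
\hat\gamma=\frac1{k_n}\sum_{i=1}^{k_n}\ln\frac{W_{[i]}}{W_{[k_n+1]}},\qquad
\hat g=\frac{\Gamma(N/2)}{\pi^{N/2}m^{N/2-1}}\,\frac1{nh_n}\sum_{i=1}^nK\left(\frac{m-M(X_i)}{h_n}\right).
\end{equation}
Then $\hat\eta=1+N\hat\gamma$, $\hat\ell=\psi(\hat\gamma)/\hat g$ and $\tilde v_n=\big(2+\hat\ell(p_n^{-1}-2)\big)^{-1}$.
\end{definition}

The following condition is common to all the results.
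\begin{itemize}
\item $(C)$: $K$ is bounded, even, supported in $[-1,1]$ and has integral $1$. Moreover $k_n\to\infty$, $h_n\to0$, $k_n=o(nh_n)$, $\sqrt{k_n}\,h_n^2\to0$ and $\sqrt{k_n}\,A(n/k_n)\to0$.
\end{itemize}
It implies $k_n=o(n)$. The original condition also asks that $\int u^2K(u)\,du\ne0$, which we do not use, and that $f_N$ be smooth near $m$, which follows from \eqref{gen}.

\begin{prop}[Errors on the parameters]\label{param}
Under $(C)$,
\[
\sqrt{k_n}\,(\hat\gamma-\gamma)\overset{d}{\to}\mathcal N(0,\gamma^2),\qquad
\hat\ell=\ell+\OP(k_n^{-1/2}),\qquad \tilde v_n/v_n=1+\OP(k_n^{-1/2}).
\]
\end{prop}

No limit law for $\hat\ell$ will be required.

\section{Estimation of extreme quantiles}\label{quant}

\subsection{Intermediate and high quantiles}

We now recall the two estimators of \cite{uc}.

\begin{definition}[Quantile estimators]
The intermediate and high quantile estimators are
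\begin{align*}
\hat q_{\alpha_n}&=\mu_{Y|X}+\sigma_{Y|X}\left(W_{[\lfloor n\tilde v_n\rfloor+1]}\right)^{1/\hat\eta},\\
\hat{\hat q}_{\alpha_n}&=\mu_{Y|X}+\sigma_{Y|X}\left(W_{[k_n+1]}\left(\frac{k_n}{n\tilde v_n}\right)^{\hat\gamma}\right)^{1/\hat\eta}.
\end{align*}
\end{definition}

They are used respectively under the conditions below, under which they are well defined with probability tending to $1$.
\begin{itemize}
\item $(C_{int})$: $np_n\to\infty$, $\ln p_n=o(\sqrt{k_n})$ and $\sqrt{k_n}/\ln p_n=o(\sqrt{np_n})$.
\item $(C_{high})$: $np_n\to0$, $\ln(np_n)=o(\sqrt{k_n})$ and $\ln p_n/\ln(np_n/k_n)\to\theta\in[0,\infty)$.
\end{itemize}
The next statement consists of Theorems 4.1 and 4.3 of \cite{uc}.

\begin{theorem}[Asymptotic normality and consistency]\label{main}
Suppose that Assumption~\ref{hyp} and $(C)$ hold.
\begin{enumerate}
\item[(i)] Under $(C_{int})$,
\[
\frac{\sqrt{k_n}}{\ln p_n}\left(\frac{\hat q_{\alpha_n}}{q_{\alpha_n\uparrow}}-1\right)\overset{d}{\to}\mathcal N\left(0,\frac{N^2\gamma^4}{\eta^4}\right)
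\qquad\text{and}\qquad\frac{\hat q_{\alpha_n}}{q_{\alpha_n}}\overset{\mathbb P}{\to}1.
\]
\item[(ii)] Under $(C_{high})$,
\[
\frac{\sqrt{k_n}}{\ln\frac{k_n}{np_n}}\left(\frac{\hat{\hat q}_{\alpha_n}}{q_{\alpha_n\uparrow}}-1\right)\overset{d}{\to}\mathcal N\left(0,\left(\frac\gamma\eta-\theta\frac{N\gamma^2}{\eta^2}\right)^2\right)
\qquad\text{and}\qquad\frac{\hat{\hat q}_{\alpha_n}}{q_{\alpha_n}}\overset{\mathbb P}{\to}1.
\]
\end{enumerate}
\end{theorem}

Both parts will be read from the single expansion \eqref{master}. Its last ingredient is a bound on an order statistic whose rank may depend on the sample in any way.

\begin{lemma}[Order statistic of random rank]\label{rank}
Let $k_n\to\infty$, and let $u_n$ be deterministic, with $u_n\to0$ and $nu_n\to\infty$. If $\tilde u_n/u_n=1+\OP(k_n^{-1/2})$, then
\[
\ln W_{[\lfloor n\tilde u_n\rfloor+1]}=\ln Q(u_n)+\OP(\beta_n),\qquad\text{where }\beta_n=k_n^{-1/2}+(nu_n)^{-1/2}.
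\]
\end{lemma}

This lemma needs no bias condition at the level $u_n$. The point matters in (i), where $v_n$ may be much larger than $k_n/n$, so that $(C)$ does not control $\sqrt{nv_n}\,A(1/v_n)$.

\subsection{Centering at the true quantile}

This subsection is not used for Theorem~\ref{main}. In order to replace $q_{\alpha_n\uparrow}$ by $q_{\alpha_n}$ in the limit laws, \cite{uc} strengthens Assumption~\ref{hyp} to a second order expansion of every generator. That expansion implies the following.

\begin{assumption}\label{strong}
For every $d\ge1$, there is $\lambda_d$ such that $f_d(s)=\lambda_ds^{-(d+\nu)/2}\big(1+O(s^{\nu\rho/2})\big)$ as $s\to\infty$.
\end{assumption}

The conclusion of that paper raises the question of weakening this hypothesis. To state our answer, we denote the rate of convergence by
\begin{equation}\label{rate}
r_n=\frac{\sqrt{k_n}}{\ln(1/p_n)}\ \text{ in case (i)},\qquad r_n=\frac{\sqrt{k_n}}{\ln(k_n/(np_n))}\ \text{ in case (ii)}.
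\end{equation}

\begin{prop}[Normality around the true quantile]\label{true}
In either case of Theorem~\ref{main}, suppose in addition that
\begin{equation}\label{bias}
r_n\left(p_n+p_n^{\min(\delta,2\gamma)/\eta}\right)\to0
\end{equation}
for some $0<\delta<-\rho$. Then the limit law holds with $q_{\alpha_n}$ in place of $q_{\alpha_n\uparrow}$. If Assumption~\ref{strong} also holds, one may take $\delta=-\rho$.
\end{prop}

In case (ii), $r_np_n\to0$ is automatic, because $np_n\to0$. For $\delta=-\rho$, we thus recover conditions $(C_{int}^{HG})$ and $(C_{high}^{HG})$, and Propositions 4.2 and 4.5, of \cite{uc}.

\section{Conclusion}

The limit theorems for intermediate and high conditional quantiles follow from two recursions between generators and one logarithmic expansion. This expansion also explains the variances. The Hill error enters once through the extrapolation and once, with the opposite sign, through the exponent $1/\hat\eta$. Only the second contribution is present at intermediate levels. We have not determined whether $\delta=-\rho$ is admissible in Proposition~\ref{true} under Assumption~\ref{hyp} alone.

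\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We drop the index $n$ from $k_n,h_n,p_n,u_n,v_n$ and from their random versions.

\subsection*{Proof of Lemma~\ref{power}}

Let $H(t)=\ln(t^{-\gamma}Q(1/t))$ for $t>2$. Taking logarithms in Assumption~\ref{hyp} gives, for each $\omega>0$,
\begin{equation}\label{H}
H(\omega t)-H(t)=A(t)\left(\frac{\omega^\rho-1}\rho+o(1)\right).
\end{equation}
The continuous function $B(t)=|H(2t)-H(t)|$ is thus equivalent to a positive multiple of $|A(t)|$. Subtracting \eqref{H} at $\omega$ from \eqref{H} at $2\omega$ shows that $B(\omega t)/B(t)\to\omega^\rho$.

In particular $B(2t)\le2^{\rho/2}B(t)$ for large $t$. By summing a geometric series, $H(2^jt)$ converges as $j\to\infty$, and its limit is within $O(B(t))$ of $H(t)$. By \eqref{H}, this limit does not depend on $t$. Calling it $\gamma\ln c$, we obtain $\varepsilon(1/t)=O(B(t))$.

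For a regularly varying function of index $\rho<0$, the convergence $B(\omega t)/B(t)\to\omega^\rho$ is uniform on $\omega\ge1/2$ (Theorem 1.5.2 of \cite{bgt}). This gives the supremum bound in \eqref{logQ}. Finally, putting $u=\bar\Phi_R(t)$ in \eqref{logQ} yields $\bar\Phi_R(t)=ct^{-\nu}e^{\nu\varepsilon(u)}\sim ct^{-\nu}$. \qed

\subsection*{Proof of Lemma~\ref{gens}}

We use the monotone density argument: if $f$ is decreasing and $\int_s^\infty f\sim bs^{-a}$ with $a,b>0$, then $f(s)\sim abs^{-a-1}$. To see this, bound $f(s)$ between its averages over $[s,\omega s]$ and $[s/\omega,s]$, let $s\to\infty$, and then let $\omega\downarrow1$.

The functions $\varphi_d$ also satisfy \eqref{walk}, since they have the form \eqref{gen} with the law of $\tau$ replaced by a power measure:
\[
\varphi_d(s)=\kappa\int_0^\infty(z/\pi)^{d/2}e^{-sz}z^{\nu/2-1}\,dz.
\]
The monotone density argument, applied to $\int_t^\infty f_1(y^2)\,dy\sim ct^{-\nu}$, gives $f_1\sim\varphi_1$. Applied to the first identity in \eqref{walk}, it shows that $f_d\sim\varphi_d$ implies $f_{d+2}\sim\varphi_{d+2}$. This settles odd $d$. The second identity gives
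\begin{equation}\label{down}
\left|\frac{f_d(s)}{\varphi_d(s)}-1\right|\le\sup_{y\ge s}\left|\frac{f_{d+1}(y)}{\varphi_{d+1}(y)}-1\right|,
\end{equation}
which settles even $d$. \qed

\subsection*{Proof of Proposition~\ref{cond}}

We have $N+\nu=\nu\eta$, and \eqref{etal} reads $\ell=\varphi_{N+1}(1)/(c\nu\eta f_N(m))$. By \eqref{tails} and Lemma~\ref{gens},
\[
\bar\Phi_{R^*}(t)\sim\frac{\varphi_{N+1}(1)}{f_N(m)}\int_t^\infty y^{-\nu\eta-1}\,dy=c\ell\,t^{-\nu\eta}.
\]
Taking $t=Q^*(p)$ gives $Q^*(p)\sim(c\ell/p)^{\gamma/\eta}\sim(c/v)^{\gamma/\eta}\sim Q(v)^{1/\eta}$. These quantities tend to infinity, so $q_{\alpha_n}\sim q_{\alpha_n\uparrow}$. \qed

\subsection*{Proof of Proposition~\ref{param}}

The variables $V_i=\bar\Phi_R(W_i)$ are independent and uniform on $(0,1)$. Order them as $V_{(1)}\le\dots\le V_{(n)}$, so that $W_{[j]}=Q(V_{(j)})$. The beta variable $V_{(j)}$ has mean $j/(n+1)$ and variance at most $j/(n+1)^2$. For any deterministic ranks $j=j_n$, Chebyshev's inequality therefore gives
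\begin{equation}\label{cheb}
V_{(j)}=\frac jn\left(1+\OP(j^{-1/2})\right).
\end{equation}
Hence $V_{(k+1)}\le2k/n$ with probability tending to $1$. On this event, \eqref{logQ} and $(C)$ give
\[
\hat\gamma=\frac\gamma k\sum_{i=1}^k\ln\frac{V_{(k+1)}}{V_{(i)}}+o(k^{-1/2}).
\]
Given $V_{(k+1)}$, the ratios $V_{(i)}/V_{(k+1)}$, $i\le k$, form an ordered uniform sample. The sum is thus distributed as a sum of $k$ independent standard exponential variables, and the central limit theorem proves the first claim.

In polar coordinates, $M(X)$ has density $\pi^{N/2}s^{N/2-1}f_N(s)/\Gamma(N/2)$, which is smooth near $m$. Since $K$ is even and has integral $1$, Taylor's formula gives $\mathbb E\hat g=f_N(m)+O(h^2)$. The variance of $\hat g$ is at most a constant times $\mathbb P(|M(X)-m|\le h)/(nh^2)$, hence is $O(1/(nh))$. By $(C)$, it follows that $\hat g=f_N(m)+\OP(k^{-1/2})$. As $\psi$ is smooth and $f_N(m)>0$, the second claim follows. The third comes from $v/\tilde v-1=(\hat\ell-\ell)\,v\,(p^{-1}-2)$ and $v\sim p/\ell$. \qed

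\subsection*{Proof of Lemma~\ref{rank}}

For $b>0$, consider the deterministic ranks
\[
j_\pm=\lfloor nu(1\pm bk^{-1/2})\rfloor+1=nu\,(1+O(\beta_n)).
\]
By \eqref{cheb}, $V_{(j_\pm)}=u(1+\OP(\beta_n))$. Let $J=\lfloor n\tilde u\rfloor+1$. By choosing $b$ large, we can make $\liminf_n\mathbb P(j_-\le J\le j_+)$ as close to $1$ as we wish. Since $V_{(j)}$ increases with $j$, we obtain $\ln V_{(J)}=\ln u+\OP(\beta_n)$.

The derivative of $\ln Q(z)$ with respect to $\ln z$ is $-\bar\Phi_R(t)/(tf_1(t^2))$, with $t=Q(z)$. By Lemmas~\ref{power} and~\ref{gens}, it tends to $-\gamma$ as $z\to0$, so it is bounded near $0$. The mean value theorem gives $\ln Q(V_{(J)})=\ln Q(u)+\OP(\beta_n)$. \qed

\subsection*{Proof of Theorem~\ref{main}}

Both estimators equal $\mu_{Y|X}+\sigma_{Y|X}\hat Q^{1/\hat\eta}$, where
\[
\hat Q=W_{[\lfloor n\tilde u\rfloor+1]}\,(\tilde u/\tilde v)^{\hat\gamma},\qquad
(u,\tilde u)=\begin{cases}(v,\tilde v)&\text{in case (i)},\\ (k/n,k/n)&\text{in case (ii)}.\end{cases}
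\]
By Proposition~\ref{param}, Lemma~\ref{rank} applies in both cases. Put $D=\ln(u/v)$ and $L=\ln(1/p)$. Then
\[
\ln\hat Q=\ln Q(u)+\hat\gamma D+\OP(\beta_n)=\ln Q(v)+(\hat\gamma-\gamma)D+\OP(\beta_n).
\]
The second equality follows from \eqref{logQ}. Indeed, $\varepsilon(u)-\varepsilon(v)$ is zero in case (i), and is $o(k^{-1/2})$ in case (ii), where eventually $v\le u=k/n$.

Now $1/\hat\eta-1/\eta=-N(\hat\gamma-\gamma)/(\eta\hat\eta)$ and $\ln Q(v)=\gamma L+O(1)$. The ratio $T_n=\hat Q^{1/\hat\eta}/Q(v)^{1/\eta}$ therefore satisfies
\begin{equation}\label{master}
\ln T_n=\frac{\hat\gamma-\gamma}{\hat\eta}\left(D-\frac{N\gamma}\eta L\right)+\OP(\beta_n).
\end{equation}
We multiply this expansion by the rate $r_n$ of \eqref{rate}.
\begin{itemize}
\item In case (i), $D=0$. Condition $(C_{int})$ gives $r_n\to\infty$ and $r_n\beta_n=1/L+r_n/\sqrt{nv}\to0$. We set $a=-N\gamma/\eta^2$.
\item In case (ii), $D\sim\ln k-\ln(np)$. By $(C_{high})$, $D\to\infty$, $D=o(\sqrt k)$ and $L/D\to\theta$. Thus $r_n\to\infty$ and $r_n\beta_n\sim2/D\to0$. We set $a=1/\eta-\theta N\gamma/\eta^2$.
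\end{itemize}
In both cases,
\[
r_n\ln T_n=a\sqrt k\,(\hat\gamma-\gamma)+o_{\mathbb P}(1)\overset{d}{\to}\mathcal N(0,a^2\gamma^2).
\]
Since $r_n\to\infty$, $r_n(T_n-1)$ has the same limit. The relative error of the estimator with respect to $q_{\alpha_n\uparrow}$ is exactly $T_n-1$ multiplied by $\sigma_{Y|X}Q(v)^{1/\eta}/q_{\alpha_n\uparrow}$, a factor which tends to $1$. This proves both limit laws; the normalization in (i) is $-r_n$, but the limit is symmetric. Consistency follows from $r_n\to\infty$ and Proposition~\ref{cond}. \qed

\subsection*{Proof of Proposition~\ref{true}}

We first show that, for every $d\ge1$,
\begin{equation}\label{second}
f_d(s)=\varphi_d(s)\left(1+O(s^{-\nu\delta/2})\right).
\end{equation}
Under Assumption~\ref{strong}, this holds with $\delta=-\rho$, since Lemma~\ref{gens} identifies $\lambda_d$.

Otherwise, choose $\delta<\delta'<-\rho$. In the proof of Lemma~\ref{power}, we have $B(2t)\le2^{-\delta'}B(t)$ for large $t$. Hence $B(t)=O(t^{-\delta'})$ and $\varepsilon(u)=O(u^{\delta'})$. It follows that
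\[
\Delta_t(y)=t^\nu\bar\Phi_R(t\sqrt y)-cy^{-\nu/2}
\]
is $O(t^{-\nu\delta'})$ as $t\to\infty$, uniformly in $y\in[1,2]$. By \eqref{tails} and \eqref{walk}, for $j\ge0$,
\begin{equation}\label{deriv}
\frac{d^j}{dy^j}\left[-2\sqrt y\,\Delta_t'(y)\right]=(-\pi)^j\,t^{\nu+2j+1}\,(f_{2j+1}-\varphi_{2j+1})(t^2y).
\end{equation}
Lemma~\ref{gens} then shows that each derivative of $\Delta_t$ stays bounded on $[1,2]$ as $t\to\infty$. We apply the Landau--Kolmogorov interpolation inequality (see \cite{nirenberg}): for smooth $g$ on $[1,2]$ and integers $0<j<i$,
\[
\|g^{(j)}\|_\infty\le b_i\left(\|g\|_\infty+\|g\|_\infty^{1-j/i}\,\|g^{(i)}\|_\infty^{j/i}\right),
\]
where $b_i$ depends only on $i$. Taking $i$ so large that $\delta'(1-j/i)\ge\delta$, we find that each derivative of $\Delta_t$ is $O(t^{-\nu\delta})$. Equation \eqref{deriv} at $y=1$ now gives \eqref{second} for odd $d$, and \eqref{down} gives it for even $d$.

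Inserting \eqref{second} in \eqref{tails}, we obtain
\[
\bar\Phi_R(t)=ct^{-\nu}\left(1+O(t^{-\nu\delta})\right),\qquad
\bar\Phi_{R^*}(t)=c\ell\,t^{-\nu\eta}\left(1+O(t^{-\nu\delta}+t^{-2})\right).
\]
We evaluate these at $t=Q(v)$ and $t=Q^*(p)$ respectively, and use $v=(p/\ell)(1+O(p))$. This gives
\[
\frac{Q(v)^{1/\eta}}{Q^*(p)}=1+O\left(p+p^{\min(\delta,2\gamma)/\eta}\right).
\]
By \eqref{bias}, $q_{\alpha_n\uparrow}/q_{\alpha_n}=1+o(1/r_n)$, and the result follows from Theorem~\ref{main}. \qed

\end{document}
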